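\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\R}{\mathbb{R}}

\title{Monotonicity, Rearrangements\\ and Generalized Boussinesq equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}

We give a short proof of Brenier's global existence theorem for the
Generalized Hydrostatic Boussinesq (GHB) equations
\cite[Theorem 3.2]{Br2}. It covers all $L^2$ initial data and all
continuous source terms with linear growth, and it includes the strong
convergence of the rearrangement scheme.
\\
The original proof relies on the stability theorem of Optimal Transport
\cite{Br1} and on a compactness assertion that needs to be corrected.
We replace both by one elementary inequality: the monotonicity of a convex
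gradient, written for two different maps. This inequality gives compactness
in space, equicontinuity in time and convexity of the limiting potential.
The only fact taken from Optimal Transport is the existence of the
rearrangement, which is needed to state the theorem.
\\
In an independent last section, we also shorten the proof of the other
theorem established in \cite{Br2}, on the zero inertia limit of the
Generalized Navier-Stokes-Boussinesq (GNSB) equations.

\section{The GHB model and convex rearrangements}

This section fixes the setting of \cite{Br2} and describes the known
approaches. References to \cite{Br2} are to its arXiv version.

\subsection{Rearrangements and maps with convex potential}

The domain $D\subset\R^d$ is the closure of a bounded connected open set.
It has unit volume and a negligible boundary. We write
$L^2=L^2(D,\R^d)$, with norm $\|\cdot\|$, and $R=\max_{a\in D}|a|$.
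Two maps are rearrangements of each other when they send the Lebesgue
measure of $D$ to the same measure.

\begin{Definition}
The class $C$ consists of the maps $y\in L^2$ that are almost everywhere
on $D$ the gradient of a lower semicontinuous convex function
$p:\R^d\to\,]-\infty,+\infty]$, called a potential of $y$.
\end{Definition}

By \cite{Br1}, every $y\in L^2$ has a rearrangement $y^*$ in $C$.
We shall use no other property of $y^*$, not even its uniqueness.

To compare maps up to rearrangement, we set
$$
\delta(y,z)=\sup\Big\{\int_D [f(y(a))-f(z(a))]\,da\;:\;
f:\R^d\to\R\ \mbox{is $1$-Lipschitz}\Big\}.
$$
This is the Kantorovich-Rubinstein distance between the image measures.
Directly from its definition, $\delta$ is symmetric, satisfies the triangle
inequality, and
\begin{equation}
\label{delta}
\delta(y,z^*)=\delta(y,z)\le\|y-z\|.
\end{equation}

\subsection{Convex rearrangement solutions}

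The GHB equations are
$$
\partial_t y+(v\cdot\nabla)y=G(x,y),\qquad \nabla\cdot v=0,
$$
where $y(t,\cdot)$ is constrained to be a gradient. We assume that
$G:D\times\R^d\to\R^d$ is continuous, with
\begin{equation}
\label{growth}
|G(a,\xi)|\le c\,(1+|\xi|).
\end{equation}
For $y\in L^2$, we abbreviate the map $a\mapsto G(a,y(a))$ to $G(y)$.
Requiring the potential to be convex, and eliminating $v$ by integration
over $D$, leads to the following notion \cite[Definition 3.1]{Br2}.

\begin{Definition}
A convex rearrangement (CR) solution is a curve $Y\in C^0([0,T],L^2)$
such that $Y(t)\in C$ for every $t$ and, for every $f\in C^1_c(\R^d)$,
\begin{equation}
\label{CR}
\frac{d}{dt}\int_D f(Y(t))\,da=\int_D(\nabla f)(Y(t))\cdot G(Y(t))\,da.
\end{equation}
\end{Definition}

The scheme of \cite{Br2} alternates an Euler step and a rearrangement.
Given $Y^0\in L^2$ and a time step $h>0$, it reads
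\begin{equation}
\label{scheme}
y^h_0=(Y^0)^*,\qquad y^h_{n+1}=\big[\,y^h_n+h\,G(y^h_n)\,\big]^*.
\end{equation}
We denote by $Y^h$ the piecewise linear curve with $Y^h(nh)=y^h_n$.

\subsection{Known approaches to global existence}

In \cite{Br2}, the scheme is shown to converge by means of the
Arzel\`a-Ascoli theorem, as in Peano's theorem for ODEs. We keep this
frame and the final passage to the limit. The difficulty lies in the two
hypotheses of the Arzel\`a-Ascoli theorem. For equicontinuity, \cite{Br2}
quotes the stability theorem of \cite{Br1}, according to which $y^*$
depends continuously on the image measure of $y$. For pointwise
compactness, it asserts that bounded subsets of $C$ are relatively compact
in $L^2$, which is not true (see the first remark in Section
\ref{existence}).

The semi-geostrophic equations correspond to a particular linear $G$.
Their weak solutions were first constructed by Benamou and Brenier
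\cite{BB}. Loeper \cite{Lo} reached all compactly supported initial
measures by approximation, again through the stability theorem. Other
constructions use Hamiltonian ODEs in the Wasserstein space \cite{AG},
semi-discrete transport together with quantitative stability \cite{BEPW},
or entropic regularization \cite{CM}. None of these tools is needed below.

\section{Global existence for the GHB equations}
\label{existence}

\subsection{A monotonicity inequality for two maps}

A map $y\in C$ is monotone: $(b-a)\cdot(y(a)-y(b))\le0$. We shall see that
$y(b)$ can be replaced by $z(b)$, for any other $z\in C$, at the price of an
error of size $\delta(y,z)$ in $L^1$. Averaging in $b$ then bounds
\emph{point values} of $y$ by \emph{linear functionals} of $z$, which turns
weak convergence into strong convergence.

The error is a sum of two Fenchel-Young gaps. Such gaps, and their control by a
transport distance, are standard in the quantitative stability theory of
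optimal maps: see the argument of Ambrosio reported in \cite{Gi} and, for
recent forms, \cite{Fo,WW}. There they are combined with regularity
estimates for the potentials, or with a regularization. Here a Lebesgue
point is enough. Taking weak limits in a monotonicity inequality is Minty's
idea \cite{Mi}, and the case $y_k=z_k$ of the lemma is a form of the
classical convergence of gradients of convex functions \cite{Ro}.

We say that a family of maps has \emph{uniformly small tails} if
$\int_{\{|y|>\lambda\}}|y|^2\,da$ tends to $0$ as $\lambda\to\infty$,
uniformly over the family. By Vitali's theorem, a sequence with uniformly
small tails that converges almost everywhere also converges in $L^2$.

\begin{Lemma}
\label{lemma}
Let $y_k,z_k\in C$, where the $y_k$ have uniformly small tails.
If $\delta(y_k,z_k)\to0$ and $z_k\to z$ weakly in $L^2$, then $y_k\to z$
strongly in $L^2$.
\end{Lemma}

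\subsubsection*{Proof}

Fix $k$, and let $p$ and $q$ be potentials of $y_k$ and $z_k$. The functions
$$
P(\xi)=\max_{b\in D}\,[\,b\cdot\xi-p(b)\,],\qquad
Q(\xi)=\max_{b\in D}\,[\,b\cdot\xi-q(b)\,]
$$
are finite and $R$-Lipschitz on $\R^d$. Hence
$g_k=(Q-P)(y_k)-(Q-P)(z_k)$ has integral at most $2R\,\delta(y_k,z_k)$.
Take $a$ and $b$ in the set of full measure where $\nabla p=y_k$ and
$\nabla q=z_k$. By convexity, the maxima defining $P(y_k(a))$ and
$Q(z_k(a))$ are attained at $a$, so that
$$
g_k(a)=\big[\,Q(y_k(a))+q(a)-a\cdot y_k(a)\,\big]
+\big[\,P(z_k(a))+p(a)-a\cdot z_k(a)\,\big].
$$
Both brackets are nonnegative, and the first is at least
$(b-a)\cdot y_k(a)+q(a)-q(b)$. Since $q(a)-q(b)\ge(a-b)\cdot z_k(b)$, we obtain
\begin{equation}
\label{monotone}
(b-a)\cdot\big(y_k(a)-z_k(b)\big)\le g_k(a),
\qquad \|g_k\|_{L^1}\le2R\,\delta(y_k,z_k).
\end{equation}

It suffices to prove the conclusion along a further subsequence of any
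subsequence, so we may assume that $g_k\to0$ almost everywhere. Almost every
$a\in D$ is then an interior Lebesgue point of $z$ at which $g_k(a)\to0$ and
(\ref{monotone}) holds for all $k$ and almost all $b$. Fix such a point, a unit
vector $e$ and a small $r>0$. Let $B\subset D$ be the ball of center $a+re$ and
radius $r$. The mean of $b-a$ over $B$ is $re$, so averaging (\ref{monotone})
over $B$ gives
$$
e\cdot\big(y_k(a)-z(a)\big)\le
\frac1{|B|}\int_B\frac{b-a}{r}\cdot\big(z_k(b)-z(a)\big)\,db+\frac{g_k(a)}{r}.
$$
As $k\to\infty$, the right-hand side has a limit that is at most
$\frac{2}{|B|}\int_B|z(b)-z(a)|\,db$, and this tends to $0$ with $r$.
Thus $\limsup_k e\cdot(y_k(a)-z(a))\le0$ for every $e$, that is,
$y_k(a)\to z(a)$. Vitali's theorem concludes the proof. \hfill$\Box$

\subsection{Convergence of the rearrangement scheme}

\begin{Theorem}[{\cite[Theorem 3.2]{Br2}}]
\label{main}
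Let $G$ be continuous and satisfy (\ref{growth}). For every $Y^0\in L^2$ and
every $T>0$, there is a CR solution $Y$ on $[0,T]$ with $Y(0)=(Y^0)^*$.
More precisely, every sequence of time steps $h\to0$ has a subsequence along
which $Y^h$ converges in $C^0([0,T],L^2)$ to such a solution.
\end{Theorem}

\subsubsection*{Proof}

Let $S\subset C$ be the set of all iterates $y^h_n$ with $h\le1$ and
$nh\le T+1$.

\medskip\noindent
\emph{Bounds.} An Euler step multiplies $1+|y|$ pointwise by at most $e^{ch}$,
and a rearrangement preserves its distribution. By induction on $n$,
$$
\int_D\varphi\big(1+|y^h_n|\big)\,da\le
\int_D\varphi\big(e^{cnh}(1+|Y^0|)\big)\,da
$$
for all nondecreasing $\varphi\ge0$. The choice
$\varphi(s)=s^2\,1_{\{s>\lambda\}}$ shows that $S$ has uniformly small tails.
In particular $S$ is bounded in $L^2$, and $\|G(y)\|\le L$ on $S$ for some
$L>0$. By (\ref{delta}) and the triangle inequality,
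\begin{equation}
\label{lipschitz}
\delta(y^h_n,y^h_m)\le L\,|nh-mh|.
\end{equation}

\medskip\noindent
\emph{Compactness.} Let $y_k,z_k\in S$ satisfy $\delta(y_k,z_k)\to0$.
Along a subsequence, $z_k$ has a weak limit $z$. By Lemma \ref{lemma}, applied
to $(y_k,z_k)$ and to $(z_k,z_k)$, both sequences then converge strongly to $z$.
This proves both that $S$ is relatively compact in $L^2$ and that
$$
\omega(\tau)=\sup\{\|y-z\|\;:\;y,z\in S,\ \delta(y,z)\le L\tau\}
$$
tends to $0$ with $\tau$. The curves $Y^h$ stay in a compact set, the union of
the segments with ends in $\overline S$, and (\ref{lipschitz}) gives
$$
\|Y^h(t)-Y^h(s)\|\le\omega(|t-s|+2h).
$$
They are therefore equicontinuous along any sequence $h\to0$. By the
Arzel\`a-Ascoli theorem, a subsequence converges in $C^0([0,T],L^2)$ to a
curve $Y$, and $Y(0)=(Y^0)^*$.

\medskip\noindent
\emph{The limit.} For $nh\le t<nh+h$, set
$$
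Z^h(t)=y^h_n,\qquad W^h(t)=y^h_n+(t-nh)\,G(y^h_n).
$$
Both are within $\omega(h)+Lh$ of $Y^h(t)$, so both tend to $Y(t)$.
By (\ref{delta}), $\delta(Z^h(t),Y(t)^*)\to0$. Lemma \ref{lemma}, with the
constant sequence $z_k=Y(t)^*$, yields $Y(t)=Y(t)^*\in C$.

Finally, let $f\in C^1_c(\R^d)$. The jumps of $W^h$ are rearrangements, so they
do not affect $\int_D f(W^h)\,da$, and the chain rule gives
$$
\int_D f(W^h(t))\,da-\int_D f(Y(0))\,da
=\int_0^t\!\int_D(\nabla f)(W^h(s))\cdot G(Z^h(s))\,da\,ds.
$$
The functions $\nabla f$ and $G$ are continuous with at most linear growth, so
they act continuously on $L^2$. The inner integral is bounded by
$L\sup|\nabla f|$. By dominated convergence, the same identity holds with $Y$ in
place of $W^h$ and $Z^h$. The inner integral is then continuous in $s$, and
(\ref{CR}) follows for every $t$. \hfill$\Box$

\subsubsection*{Remark: an $L^2$ bound does not give compactness}

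On $D=[0,1]$, the maps $\sqrt k\;1_{[1-1/k,1]}$ belong to $C$, have norm $1$ and
tend to $0$ almost everywhere. So the set called $C_R$ in \cite{Br2} is not
compact in $L^2$. The estimate of the tails, which takes the place of the $L^2$
estimate of \cite{Br2}, fills this gap.

\subsubsection*{Remark: subsequences cannot be avoided}

The limit $h\to0$ is taken along a subsequence, as in the proof given in
\cite{Br2}. Nothing more is true in general. Take $d=1$,
$G(a,\xi)=\sqrt{|\xi|}$ and $Y^0=-1$. The iterates are the constants $h^2u_n$,
where $u_0=-h^{-2}$ and $u_{n+1}=u_n+\sqrt{|u_n|}$. The map
$u\mapsto u+\sqrt{|u|}$ is an increasing bijection from $]-\infty,-1/4]$ onto
$]-\infty,1/4]$ without fixed point, so the backward orbits of $0$ and $1/4$
tend to $-\infty$. They provide two sequences $h\to0$ for which $u_n$ hits $0$
and $1/4$ respectively. This happens by time $2+h$, because $\sqrt{|u_n|}$
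decreases by at least $1/2$ per step while $u_n$ stays negative. Afterwards
$u_n=0$ in the first case, whereas $\sqrt{u_n}$ increases by at least $1/4$ per
step in the second. Hence $Y^h(3)\to0$ along one sequence and
$\liminf Y^h(3)\ge1/16$ along the other.

\section{The zero inertia limit}

This section is independent of the previous ones and concerns
\cite[Theorem 2.2]{Br2}. On the torus $\R^d/\mathbb{Z}^d$, the GNSB equations are
\begin{equation}
\label{GNSB}
\begin{gathered}
\epsilon\,(\partial_tv+(v\cdot\nabla)v)+Kv+\nabla p=F(x,y),
\qquad\nabla\cdot v=0,\\
\partial_ty+(v\cdot\nabla)y=G(x,y),
\end{gathered}
\end{equation}
where $y$ takes values in $\R^m$, and $F$, $G$ are smooth with bounded first
derivatives. The coercive operators considered in \cite{Br2} are $K=I$ and
$K=-\Delta$. In the second case, coercivity requires velocities and their test
fields to have zero mean, the mean of $F$ being absorbed in $\nabla p$. With this
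convention, $K\ge\alpha>0$ in both cases.

A weak solution $(y',v')$ is weakly continuous in time with values in $L^2$,
has $\nabla\cdot v'=0$, satisfies (\ref{GNSB}) against smooth test fields
(divergence free for the first equation), and obeys
\begin{equation}
\label{energy}
\frac{d}{dt}\int\frac{\epsilon|v'|^2+|y'|^2}{2}\,dx
\le\int\big[(F'-Kv')\cdot v'+G'\cdot y'\big]\,dx.
\end{equation}
Here $F'=F(x,y')$ and $G'=G(x,y')$, and differential inequalities are understood
after integration from time $0$.

\begin{Theorem}
For $\epsilon=0$ and smooth $y^0$, equations (\ref{GNSB}) have a smooth solution
$(y,v)$ with $y(0)=y^0$ on some interval $[0,T]$. If $K=-\Delta$, then $T$ is
arbitrary. For $\epsilon>0$, every weak solution $(y',v')$ on $[0,T]$ with
initial value $(y^0,v^0)$ satisfies
$$
\sup_{[0,T]}\|y'-y\|^2+\int_0^T\|v'-v\|^2\,dt
\le c\,\big(\epsilon\,\|v^0-v(0)\|^2+\epsilon^2\big),
$$
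with $c$ independent of $\epsilon$.
\end{Theorem}

\subsubsection*{Proof of the estimate}

We use the classical weak-strong computation (see \cite{Li}) with
$$
u=v'-v,\qquad z=y'-y,\qquad
E=\tfrac12\big(\epsilon\|u\|^2+\|z\|^2\big).
$$
The functional of \cite{Br2} contains $\epsilon\|v'\|^2$ instead of
$\epsilon\|u\|^2$, which is why correcting terms are needed there.
Write $D_t=\partial_t+v'\cdot\nabla$. Testing the equations for $(y',v')$
against $(y,v)$, and using $\nabla\cdot v'=0$, we have
\begin{align*}
\frac{d}{dt}\int(\epsilon v'\cdot v+y'\cdot y)\,dx
&=\int\big[(F'-Kv')\cdot v+G'\cdot y\big]\,dx\\
&\qquad+\int\big[\epsilon v'\cdot D_tv+y'\cdot D_ty\big]\,dx,\\
\frac{d}{dt}\int\frac{\epsilon|v|^2+|y|^2}{2}\,dx
&=\int\big[\epsilon v\cdot D_tv+y\cdot D_ty\big]\,dx.
\end{align*}
Subtracting the first identity from (\ref{energy}) and adding the second gives
$$
\frac{dE}{dt}\le
\int\big[(F'-Kv'-\epsilon D_tv)\cdot u+(G'-D_ty)\cdot z\big]\,dx.
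$$
By the limit equations, $F'-Kv'=F'-F(x,y)-Ku+\nabla p$ and
$D_ty=G(x,y)+(u\cdot\nabla)y$. Moreover $|D_tv|\le c\,(1+|u|)$, and $F$, $G$ are
Lipschitz. Therefore
$$
\frac{dE}{dt}+\alpha\|u\|^2\le c\,(\|z\|+\epsilon)\|u\|+cE
\le\frac\alpha2\|u\|^2+c'(E+\epsilon^2),
$$
and Gronwall's lemma gives the estimate. \hfill$\Box$

\subsubsection*{Proof of existence}

This part is standard and is left implicit in \cite{Br2}. For $\epsilon=0$ we have
$v=AF(x,y)$, where $A$, the Leray projection followed by $K^{-1}$, is bounded on
every $H^s$. For integers $s\ge1$, the Moser composition and commutator
inequalities \cite[Chapter 13]{Ta} give
$$
\|F(x,y)\|_{H^s}+\|G(x,y)\|_{H^s}\le c_s(\|y\|_\infty)\,(1+\|y\|_{H^s})
$$
and, whenever $\partial_ty+(v\cdot\nabla)y=g$ with $\nabla\cdot v=0$,
$$
\frac{d}{dt}\|y\|_{H^s}\le
c_s\big(\|\nabla v\|_\infty\|y\|_{H^s}+\|\nabla y\|_\infty\|v\|_{H^s}\big)
+\|g\|_{H^s}.
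$$
Starting from $y_0=y^0$, solve the linear problems
$$
\partial_ty_{n+1}+(v_n\cdot\nabla)y_{n+1}=G(x,y_n),\qquad
v_n=AF(x,y_n),\qquad y_{n+1}(0)=y^0.
$$
Fix $s>1+d/2$. By induction, $\|y_n\|_{H^s}\le M=1+\|y^0\|_{H^s}$ on an interval
$[0,T]$ that depends only on $M$. So $y_n$ and $v_n$ are bounded in
$W^{1,\infty}$. The two inequalities are then linear, and they bound $y_n$ in all
Sobolev spaces on $[0,T]$. Since
$\frac{d}{dt}\|y_{n+1}-y_n\|\le c\,\|y_n-y_{n-1}\|$, the sequence converges in
$L^2$, hence in all Sobolev spaces, to a smooth solution. By the same
inequalities, this solution continues as long as $y$ and $v$ stay bounded in
$W^{1,\infty}$.

For $K=-\Delta$ we argue as in \cite[Section 1.4]{Br2}. On bounded time intervals,
the transport equation bounds $\|y\|_\infty$. Elliptic regularity then bounds $v$
in $W^{2,q}\subset W^{1,\infty}$ for $d<q<\infty$. Differentiating the transport
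equation gives $\frac{d}{dt}\|\nabla y\|_\infty\le c\,(1+\|\nabla y\|_\infty)$, so
the solution is global, in any dimension. \hfill$\Box$

\end{document}
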